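\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Short Proofs of the Dual-Based Approximation Bounds for Dual Power Assignment and Star Strong Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit two NP-hard network connectivity problems. Grimmer gave a $3/2$-approximation for {\sc Dual Power Assignment} ({\sc DPA}) and an $8/5$-approximation for its generalization {\sc Star Strong Connectivity} ({\sc SSC}), each certified by an integer solution to the dual of the cut-based linear program. We give short, self-contained proofs of both results, with the same certificates and hence the same bounds on the integrality gaps. We keep Grimmer's contraction scheme, but find the set to contract by looking at the last vertex of a locally longest path. For {\sc DPA} this leaves three cases of a few lines each. Two of them apply to every digraph, and one further reachability argument gives the result for {\sc SSC}.
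\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about making a directed network strongly connected at minimum cost. In a wired network one pays for each link separately. In a wireless network one pays for a transmitter, which may create several outgoing links at once. Both problems are NP-hard even with unit prices, so one looks for an \emph{$\alpha$-approximation}: a polynomial time algorithm whose output costs at most $\alpha$ times the optimum. Our aim is to simplify the proofs of two such guarantees due to Grimmer~\cite{Grimmer}.

Subsections~\ref{sec:arcs} and~\ref{sec:power} describe the problems and earlier work, and Subsection~\ref{sec:results} states the results and what is new in their proofs. Section~\ref{sec:method} sets up the linear programs and the contraction scheme. Sections~\ref{sec:dpa} and~\ref{sec:ssc} prove the two theorems.

\subsection{Edge-Connectivity Problems}
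\label{sec:arcs}

Khuller and Vishkin~\cite{KV} gave a $3/2$-approximation for the smallest 2-edge-connected spanning subgraph of a graph. They compare their solution with two lower bounds, one from the number of vertices and one from a family of edge-disjoint cuts. The same kind of comparison is used here.

The directed analogue is {\sc Minimum Strongly Connected Spanning Subgraph} ({\sc MSCS}). By contracting long cycles, Khuller, Raghavachari and Young~\cite{KRY1,KRY2} reached the ratio $\pi^2/6-1/36+\epsilon\approx1.617$. Zhao, Nagamochi and Ibaraki~\cite{ZNI} obtained $5/3$ in linear time by combining cycle contraction with a lower bound from disjoint cuts. Matching-based algorithms with ratio $3/2$ were proposed by Vetta~\cite{Vetta} and by Berman, DasGupta and Karpinski~\cite{BDK}. A recent preprint of Hajiaghayi and Yun~\cite{HY} discusses gaps in those two analyses and obtains a ratio slightly below $3/2$. In all of these results links are bought one at a time.

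\subsection{Power Assignment Problems}
\label{sec:power}

A digraph is \emph{bidirected} if it contains the reverse of each of its arcs. An instance of {\sc Dual Power Assignment} ({\sc DPA}) is a strongly connected bidirected digraph $H$ with arc costs in $\{0,1\}$, where opposite arcs have equal cost. We must give high power to as few nodes as possible, so that the arcs of cost zero and the arcs out of high power nodes form a strongly connected spanning subgraph. The problem is NP-hard~\cite{CK}. Its approximation ratio went from $7/4$~\cite{Chen} to about $1.617$~\cite{Cal}, then to $11/7$~\cite{ACP}, and then to $3/2$~\cite{Grimmer}.

Grimmer also introduced {\sc Star Strong Connectivity} ({\sc SSC}), which contains both {\sc DPA} and {\sc MSCS}. A \emph{star} is a nonempty set of arcs with a common tail. That tail is its \emph{source}, and the heads are its \emph{sinks}. An instance consists of a loopless strongly connected digraph $G=(V,E)$ and a family $\mathcal C$ of stars with union $E$. A \emph{solution} is a subfamily $R\subseteq\mathcal C$ whose arcs make $V$ strongly connected, and its cost is $|R|$.

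\subsection{Our Results}
\label{sec:results}

We prove the following statements from~\cite{Grimmer}, of which the first is the main one. The linear programs are given in Subsection~\ref{sec:lp}.

\begin{theorem}\label{thm:dpa}
{\sc DPA} has a $3/2$-approximation algorithm. Along with its solution $R$, the algorithm finds a feasible integer dual solution of value $D$ such that $|R|\le\frac32D$.
\end{theorem}

\begin{corollary}\label{cor:dpa}
The cut-based relaxation of {\sc DPA} has integrality gap at most $3/2$.
\end{corollary}

\begin{theorem}\label{thm:ssc}
{\sc SSC} has an $8/5$-approximation algorithm. Along with its solution $R$, the algorithm finds a feasible integer dual solution of value $D$ such that $|R|\le\frac85D$.
\end{theorem}

\begin{corollary}\label{cor:ssc}
The cut-based relaxations of {\sc SSC} and {\sc MSCS} have integrality gap at most $8/5$.
\end{corollary}

The difficulty in Theorem~\ref{thm:dpa} is to find a set of vertices that is cheap to connect and whose contraction yields two cuts for the dual. The proof in~\cite{Grimmer}, which is the only earlier one we know, grows a path that is never extended into a leaf and closes it into a cycle with two special vertices. Leaves may hang from either of these, and a star may mix arcs to leaves with arcs to the cycle. This leads to five configurations, supported by a procedure that expands ``quasiperfect'' sets of stars into ``perfect'' ones. Theorem~\ref{thm:ssc} is then proved by a separate analysis, with four subcases for triangles and several more for cycles of length two.

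We instead let the path run into a leaf, and we require that it still cannot be extended after its last vertex is exchanged for another. This separates the two difficulties. If the path ends at a leaf, only the stars entering that one leaf matter, and there are two cases (Lemma~\ref{lem:leaf}). If it does not, one rotation gives two singleton cuts, and leaves play no role (Lemma~\ref{lem:bidirected}). Perfect sets and the expansion procedure are not needed. Moreover, the leaf argument holds in every digraph, so it also replaces the analysis of cycles of length two in Theorem~\ref{thm:ssc}. Triangles are handled by a single reachability test (Lemma~\ref{lem:general}).

No earlier result is used without proof, but several ideas are borrowed. The reduction to stars, the internal cuts, the properties sought in Lemmas~\ref{lem:bidirected} and~\ref{lem:general}, and the final counts are Grimmer's. His proofs also use a rotation, a farthest-reaching star at a leaf, and cuts defined by reachability. Our clusters relax the perfect sets of C\u{a}linescu~\cite{Cal}. Rotations are due to P\'osa~\cite{Posa}. For graphs without leaves, they are a known way to find a cycle containing the neighborhoods of several of its vertices; see Dvo\v{r}\'ak et al.~\cite{DMTT}, who build on Gupta, Kahn and Robertson~\cite{GKR}.

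\section{Dual-Based Methodology}
\label{sec:method}

Fix an instance $(G,\mathcal C)$ of {\sc SSC} with $n$ vertices. If $n=1$, the empty solution is optimal, so we assume $n\ge2$. Paths and cycles are directed and simple, and a cycle may have length two. We write $N[v]$ for the set consisting of $v$ and its out-neighbors.

\subsection{Cut-Based Linear Programs}
\label{sec:lp}

A \emph{cut} is a nonempty proper subset $S$ of $V$. A star \emph{leaves} $S$ if it has an arc from $S$ to $V\setminus S$. Every solution has a star leaving each cut, which gives the following relaxation and its dual.
\begin{alignat*}{3}
&\text{\sc Primal:}\quad&&\min_{x\ge0}\ \sum_{F\in\mathcal C}x_F\quad
&&\text{subject to}\sum_{F:\,F\text{ leaves }S}x_F\ge1\quad\text{for every cut }S,\\
&\text{\sc Dual:}\quad&&\max_{y\ge0}\ \sum_{S}y_S\quad
&&\text{subject to}\sum_{S:\,F\text{ leaves }S}y_S\le1\quad\text{for every }F\in\mathcal C.
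\end{alignat*}
A feasible integer dual solution is a family of cuts such that no star leaves two of them. We call such a family a \emph{packing}. Adding up the primal constraints of its cuts shows that the size of a packing is at most the primal optimum, and hence at most the cost of any solution.

A star can leave only cuts that contain its source, so \emph{pairwise disjoint cuts form a packing}. In particular, the singletons form a packing of size $n$.

\subsection{Contracting Clusters}

\begin{definition}
A \emph{cluster} is a set $U$ of at least two vertices, together with at most $|U|$ stars whose arcs let every vertex of $U$ reach every other.
\end{definition}

To \emph{buy} an arc is to select some star containing it. For example, buying the arcs of a cycle makes its vertex set a cluster, whichever stars are selected.

\begin{definition}
A star is \emph{inside} a vertex set $U$ if its source and all its sinks belong to $U$. A cut is \emph{internal} to $U$ if all stars leaving it are inside $U$.
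\end{definition}

Thus $\{v\}$ is internal to $U$ whenever $N[v]\subseteq U$.

To \emph{contract} $U$, identify its vertices, delete the resulting loops, and discard the stars inside $U$. All other stars keep their identities. The result $G/U$ is again an instance of {\sc SSC}, and it is bidirected if $G$ is. Both theorems use Algorithm~\ref{alg:main}; they differ only in how line~2 is carried out.

\begin{algorithm}[ht]
\caption{The Contraction Scheme}\label{alg:main}
\begin{algorithmic}[1]
\WHILE{$G$ has more than one vertex}
  \STATE Find a cluster $U$ and a packing of cuts internal to $U$
  \STATE Record the stars of the cluster and the cuts, and replace $G$ by $G/U$
\ENDWHILE
\RETURN the set $R$ of recorded stars
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:contract}
Suppose Algorithm~\ref{alg:main} contracts $U_1,\dots,U_k$ and records $c$ cuts in total. Then $R$ is a solution with
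\[
|R|\le\sum_{j=1}^k|U_j|=n-1+k,
\]
and the recorded cuts, read as sets of original vertices, form a packing of size $c$.
\end{lemma}

\begin{proof}
Contracting $U_j$ lowers the number of vertices by $|U_j|-1$, which gives the count. For the other claims, undo the contractions one at a time. A solution for $G/U$ becomes a solution for $G$ when the stars of the cluster $U$ are added. A cut of $G/U$ corresponds to a cut of $G$ that is left by the same stars, and none of these is inside $U$. The cuts recorded with $U$ are left only by stars inside $U$. Adding them to a packing of $G/U$ therefore gives a packing of $G$.
\end{proof}

\section{A 1.5-Approximation for {\sc DPA}}
\label{sec:dpa}

We first express an instance $H$ of {\sc DPA} in terms of stars. The components formed by the arcs of cost zero are strongly connected, since costs are symmetric. Contract each of them to a vertex and delete loops, obtaining a bidirected digraph $G$. Each node of $H$ with arcs to other components contributes one star, consisting of those arcs. Giving that node high power amounts to selecting its star, and high power is useless at the other nodes. So the two instances are equivalent.

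The cuts of $G$ correspond exactly to the cuts of $H$ that no arc of cost zero leaves. The primal program for $G$ is therefore the standard cut-based relaxation of {\sc DPA}, and it suffices to treat {\sc SSC} on bidirected digraphs.

\subsection{Definitions}
\label{sec:defs}

The definitions in this subsection apply whether or not $G$ is bidirected.

A path $P=v_1\dots v_t$ with $t\ge2$ is \emph{stuck} if all out-neighbors of $v_t$ lie on $P$. In that case, let $v_i$ be the earliest of them, and let $C(P)$ denote the cycle $v_i\dots v_tv_i$, as well as its vertex set. This cycle uses the last arc of $P$, and
\begin{equation}\label{eq:end}
N[v_t]\subseteq C(P).
\end{equation}

\begin{definition}
A path $P=v_1\dots v_t$ with $t\ge2$ is \emph{locally longest} if every path of $G$ having one of the following forms is stuck:
\[
v_1\dots v_{t-1}\,z\quad\text{(an \emph{exchange})},\qquad
v_1\dots v_i\,v_tv_{t-1}\dots v_{i+1}\quad\text{(a \emph{rotation})}.
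\]
We allow $z=v_t$, so $P$ itself is stuck.
\end{definition}

Such a path can be found in polynomial time. Start with any arc. There are at most $2n$ exchanges and rotations of the current path, and all have the same length as that path. If one of them is not stuck, extend it by an arc and make the result the current path. This happens fewer than $n$ times.

Finally, a vertex $v$ is a \emph{leaf} if the arcs incident to it are exactly $uv$ and $vu$ for a single vertex $u$.

\subsection{The 1.5-Approximation Algorithm}

The next two lemmas carry out line~2 of Algorithm~\ref{alg:main}.

\begin{lemma}\label{lem:leaf}
In any instance of {\sc SSC}, given a locally longest path that ends at a leaf, we can find in polynomial time a cluster with a packing of two internal cuts.
\end{lemma}

\begin{proof}
Let the path be $P=v_1\dots v_t$, and write $u=v_{t-1}$ and $v=v_t$. Since $v$ is a leaf, $N[v]=\{u,v\}$, and the stars leaving $V\setminus\{v\}$ are exactly those containing $uv$.

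\begin{description}
\item[Case 1: Some star $F$ containing $uv$ has a sink $z$ outside $P$.]
The exchange $P'=v_1\dots v_{t-1}z$ is stuck. Buy the arcs of $C(P')$, using $F$ for $uz$, and buy $vu$. As $F$ also supplies $uv$, this makes $U=C(P')\cup\{v\}$ a cluster. It contains $N[v]$, and it contains $N[z]$ by~\eqref{eq:end}. So the disjoint cuts $\{v\}$ and $\{z\}$ are internal.

\item[Case 2: All stars containing $uv$ are inside $V(P)$.]
Let $v_i$ be the earliest vertex of $P$ that is the source or a sink of such a star, and let $F$ be that star. Put $U=\{v_i,\dots,v_t\}$. Select $F$, buy $vu$, and buy the arcs of $P$ from $v_i$ to $u$. This takes $|U|$ stars. Every vertex of $U$ now reaches $u$. In turn, $u$ reaches $v$ and $v_i$ (possibly $v_i=u$), and hence all of $U$. So $U$ is a cluster. It contains $N[v]$, and by the choice of $i$ every star containing $uv$ is inside it. So the disjoint cuts $\{v\}$ and $V\setminus\{v\}$ are internal.\qedhere
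\end{description}
\end{proof}

\begin{lemma}\label{lem:bidirected}
If $G$ is bidirected, we can find in polynomial time a cluster with a packing of two internal cuts.
\end{lemma}

\begin{proof}
Find a locally longest path $v_1\dots v_t$. By Lemma~\ref{lem:leaf} we may assume that $v_t$ is not a leaf, so its earliest neighbor $v_i$ has $i\le t-2$. The rotation $P'=v_1\dots v_iv_t\dots v_{i+1}$ is a path because $G$ is bidirected, and so it is stuck. Its last vertex has an arc to $v_i$, which gives
\[
C(P')\supseteq\{v_i,\dots,v_t\}\supseteq N[v_t].
\]
Also $C(P')\supseteq N[v_{i+1}]$ by~\eqref{eq:end}. So the cycle $C(P')$ is a cluster to which the disjoint cuts $\{v_t\}$ and $\{v_{i+1}\}$ are internal.
\end{proof}

\subsection{Analysis of the 1.5-Approximation Ratio}

Run Algorithm~\ref{alg:main} with Lemma~\ref{lem:bidirected}. It makes $k<n$ contractions, so it takes polynomial time. By Lemma~\ref{lem:contract} the recorded cuts form a packing of size $2k$. Take this packing or the packing of singletons, whichever is larger. Its size is $D=\max\{n,2k\}$, and
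\[
|R|\le n-1+k<D+\frac D2=\frac32D.
\]
Since $D$ is at most the optimum of the primal program, this proves Theorem~\ref{thm:dpa} and Corollary~\ref{cor:dpa}.\qed

\section{A 1.6-Approximation for {\sc SSC}}
\label{sec:ssc}

The assumption that $G$ is bidirected was used only for a path that does not end at a leaf. In a general digraph we replace that step, and accept a single internal cut when the cluster is large enough.

\begin{lemma}\label{lem:general}
In any instance of {\sc SSC}, we can find in polynomial time either a cluster with a packing of two internal cuts, or a cluster with at least four vertices and one internal cut.
\end{lemma}

\begin{proof}
Find a locally longest path $P$, with last arc $uv$. By Lemma~\ref{lem:leaf} we may assume that $v$ is not a leaf. Then $N[v]$ lies on a cycle $C$ of length at least three. Indeed, $C(P)$ is such a cycle unless $u$ is the only out-neighbor of $v$. In that event $v$ has an in-neighbor $w\ne u$, and we take any path from $v$ to $w$ followed by the arc $wv$.

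The cut $\{v\}$ is internal to every cluster containing $V(C)$, so we are done as soon as we find such a cluster with at least four vertices. In particular, we may assume that $C$ is a triangle $v\to a\to b\to v$. Put $U=\{v,a,b\}$, and call an arc \emph{outer} if it belongs to some star that is not inside $U$. No outer arc has tail $v$, because $N[v]\subseteq U$. Choose the arc $xy$ of $C$ by
\[
xy=\begin{cases}bv&\text{if }vb\in E,\\ ab&\text{if }vb\notin E,\end{cases}
\]
and let $S$ consist of $x$ and all vertices reachable from $x$ along outer arcs.

\begin{description}
\item[Case 1: $y\notin S$.]
Then $S$ is a cut, and it is internal to $U$ because no outer arc leaves it. No star with source $v$ leaves $S$: if $vb\in E$ then $v=y\notin S$, and otherwise the only out-neighbor of $v$ is $a=x\in S$. Hence $\{v\}$ and $S$ form a packing of two cuts internal to the cluster $U$.

\item[Case 2: $y\in S$.]
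Let $Q$ be a path of outer arcs from $x$ to $y$. We extend $Q$ to a cycle $C'$ through all of $U$. If $Q$ avoids the third vertex of $U$, add the two arcs of $C$ other than $xy$. Otherwise that third vertex is the tail of an outer arc, so it is not $v$. Then $xy=bv$, the arc $vb$ exists, and we add it.

If $C'$ has at least four vertices, we are done. If not, then $V(C')=U$ and $C'$ has an outer arc $e$. Some star $F$ containing $e$ has a sink $z\notin U$. Buy the arcs of $C'$, using $F$ for $e$, and buy the arcs of a shortest path from $z$ to $U$. This path has one arc for each of its vertices outside $U$. Together with $U$, these vertices form a cluster of size at least four.\qedhere
\end{description}
\end{proof}

\subsection{Analysis of the 1.6-Approximation Ratio}

Run Algorithm~\ref{alg:main} with Lemma~\ref{lem:general}. Let $c_j$ be the number of cuts recorded with $U_j$, and let $c=\sum_jc_j$. Both outcomes of the lemma satisfy $|U_j|+2c_j\ge6$. Summing over the $k$ contractions and applying Lemma~\ref{lem:contract} gives $(n-1+k)+2c\ge6k$, that is, $5k\le n-1+2c$. As before we have a packing of size $D=\max\{n,c\}$, and
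\[
|R|\le n-1+k<D+\frac{3D}5=\frac85D.
\]
This proves Theorem~\ref{thm:ssc}. Corollary~\ref{cor:ssc} follows, as {\sc MSCS} is the case in which every star is a single arc.\qed

\section{Conclusion}

Both of Grimmer's bounds can be obtained from the last vertex of a locally longest path. A leaf yields two internal cuts in any digraph. Any other last vertex yields two internal cuts in a bidirected digraph, and in general yields two internal cuts or a cluster of size at least four with one. We have not improved either ratio. It would be interesting to know whether the matching methods used for {\sc MSCS}~\cite{BDK,HY,Vetta} extend to stars and give a $3/2$-approximation for {\sc SSC}.

\end{document}
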